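\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\MSO}{MSO}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FT}{\mathcal{FT}}
\newcommand{\hE}{\dot{\mathcal{E}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\down}{{\downarrow}}

\title[1-Safe Petri Nets and Special Cube Complexes]
{1-Safe Petri Nets and Special Cube Complexes:\\ Short Proofs and a Pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

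\begin{document}

\begin{abstract}
Chalopin and Chepoi (2019) showed that the domain of the unfolding of a finite
1-safe Petri net is a principal filter in the universal cover of a finite special
cube complex. They also refuted Thiagarajan's conjecture that grid-free nets have
decidable monadic second order (MSO) theories.

We give short elementary proofs of both theorems. For the first, we recover the
trace of a directed path from its endpoints by projecting to free groups of rank
at most two. For the second, we use a new net, whose states are orientations of a
pentagon and whose moves turn a vertex into a sink. Neither proof uses median
graphs, CAT(0) geometry, or the grid minor theorem. The new counterexample also
works without added pendant events, which answers a question of Chalopin and Chepoi.
\end{abstract}

\maketitle

\section{Introduction}

The behavior of a finite 1-safe Petri net $N$, or \emph{net system}, is recorded by
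an event structure $\cE_N$, its unfolding~\cite{NPW}. The states of a computation
form a poset, the domain of $\cE_N$. Chalopin and Chepoi~\cite{CC19} studied these
domains geometrically and obtained two main results. First, they are exactly the
principal filters in universal covers of finite directed special cube complexes,
the complexes introduced by Haglund and Wise~\cite{HW}. Second, there is a
grid-free net system with undecidable MSO theory, contrary to a conjecture stated
in~\cite{TY}.

In this paper we reprove both results in full, using no result of~\cite{CC19}.
Apart from textbook facts, we quote only two theorems. One is the undecidability of
the domino problem~\cite{Berger}. The other is Thiagarajan's
Theorem~\ref{th:thi}, which serves here, as in~\cite{CC19}, for the previously
known passage from complexes back to nets.

\section{On the Two Theorems}

We first describe the earlier proofs and the origin of the ideas that we use.
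References to~\cite{CC19} follow the numbering of its arXiv version.

\subsection{The Correspondence between Nets and Special Cube Complexes}

It was shown in~\cite{CC20} that finite special cube complexes give rise to
unfoldings of net systems. The opposite direction is
\cite[Theorems~8.2 and~8.4]{CC19}. Its proof completes a square complex to a
nonpositively curved one, applies Gromov's criterion to obtain a median graph, and
matches hyperplanes with prime traces through a study of gates and geodesics.

We replace these steps by Lemma~\ref{lem:filter}, which needs only the simple
connectivity of the universal cover. Its proof adapts the classical projection
lemma for traces~\cite{DR}, which is also a standard way of embedding a trace
monoid in a right-angled Artin group. The closest earlier results are those of
Genevois~\cite{Gen}, who describes homotopy in special complexes by words, and of
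Goubault and Mimram~\cite{GM}, who compare homotopy with directed homotopy under
nonpositive curvature. The auxiliary Lemmas~\ref{lem:domain}
and~\ref{lem:special} are known, and we include their proofs.

\subsection{The Conjecture on the MSO Theory of Grid-free Nets}

Thiagarajan and Yang~\cite{TY} proved one implication of the following statement.

\begin{conjecture}[\cite{TY}]\label{conj}
A net system has a decidable MSO theory exactly when it is grid-free.
\end{conjecture}

The idea of refuting the other implication with a hyperbolic domain of infinite
treewidth comes from \cite[Theorem~10.1]{CC19}. The proof given there checks a
special cover with 24 squares, establishes hyperbolicity by a case analysis, and
builds a half-grid minor by a long induction. It then attaches a pendant event
(a \emph{hair}) to every configuration and applies theorems of Seese~\cite{Seese}
and Courcelle~\cite{Cou}. A second example in~\cite{CC19} is derived from a domain
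of Badouel, Darondeau, and Raoult~\cite{BDR}. A note in~\cite{CC19} reports a
further counterexample by Caucal, of which we know no published account.

Our net comes from the right-angled pentagon group (Remark~\ref{rem:coxeter}).
Undecidability of MSO for such Cayley graphs is a case of a theorem of Kuske and
Lohrey~\cite{KL}, but here it has a direct proof. The moves of the net are a form
of scheduling by edge reversal~\cite{BG}. We borrow two standard devices: bounding
treewidth by a family of crosses~\cite{ST}, and defining a grid from a tree with an
equal-level predicate (cf.~\cite{LS}).

\section{Event Structures and Net Systems}

\subsection{Event Structures}

An \emph{event structure} $\cE=(E,\le,\#)$ is a poset in which every
$\down e=\{e':e'\le e\}$ is finite, with an irreflexive symmetric \emph{conflict}
relation such that $e\#e'\le e''$ implies $e\#e''$. Events are \emph{concurrent} if
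they are incomparable and not in conflict. We write $e\lessdot e'$ if $e'$ covers
$e$. A conflict $e\#e'$ is \emph{minimal} if neither event is in conflict with an
event strictly below the other.

A \emph{configuration} is a finite down-set without conflicts. The configurations,
ordered by inclusion, form the \emph{domain} $\cD(\cE)$, with Hasse diagram
$G(\cE)$. If events are labeled, the edge from $C$ to $C\cup\{e\}$ receives the
label of $e$. The labeled domain determines the labeled event structure: the sets
$\down e$ are the configurations with exactly one lower cover, and $e\#e'$ means
that $\down e$ and $\down e'$ have no common upper bound.

\subsection{Traces and Heaps}

Let $\Sigma$ be a finite alphabet with an irreflexive symmetric \emph{independence}
relation $I$. Pairs outside $I$ are \emph{dependent}. Write $\sigma\sim\tau$ if the
word $\tau$ is obtained from $\sigma$ by exchanges of consecutive independent
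letters. The classes of $\sim$ are the \emph{traces}. A trace $s$ is a
\emph{prefix} of $t$, written $s\sqsubseteq t$, if $t=su$ for some $u$. A nonempty
trace is \emph{prime} if all its words end with the same letter.

The \emph{heap} $P(\sigma)$ is the set of pairs $(a,k)$, standing for the $k$th
occurrence of $a$ in $\sigma$. Its order is generated by putting each occurrence
below all later occurrences of dependent letters. Exchanging consecutive
independent letters does not change the heap. Conversely, any two linear extensions
of a finite poset are connected by exchanges of consecutive incomparable elements.
So a trace $t$ has a well-defined heap $P(t)$, and the words of $t$ are the linear
extensions of $P(t)$. This has two standard consequences~\cite{DR}.
\begin{itemize}
\item[(H1)] If $\sigma$ and $\tau$ have the same projection to $\{a,b\}^*$ for all
dependent $a,b$ (including $a=b$), then they have the same heap, so
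$\sigma\sim\tau$.
\item[(H2)] The map $s\mapsto P(s)$ is an order isomorphism from the prefixes of
$t$ to the down-sets of $P(t)$. Prime prefixes correspond to down-sets with a
single maximal element. Hence the set $c(t)$ of prime prefixes of $t$, ordered by
$\sqsubseteq$ and labeled by last letters, is a copy of $P(t)$.
\end{itemize}

\subsection{Trace-regular Event Structures}

An event structure is \emph{trace-regular} if it has a labeling over some
$(\Sigma,I)$ for which the principal filters of the labeled domain fall into
finitely many isomorphism classes, and
\begin{itemize}
\item[(L1)] concurrent events have independent labels;
\item[(L2)] if $e\lessdot e'$, then $e$ and $e'$ have dependent labels;
\item[(L3)] events in minimal conflict have distinct dependent labels.
\end{itemize}

Call a nonempty prefix-closed set $L$ of traces \emph{consistent} if
\begin{equation}\tag{$\Diamond$}\label{diamond}
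ta\in L,\quad tb\in L,\quad (a,b)\in I\quad\Longrightarrow\quad tab\in L .
\end{equation}
Let $\cE_L$ be the event structure formed by the prime traces of $L$, ordered by
$\sqsubseteq$ and labeled by their last letters. Two of them are in conflict if
they have no common upper bound in $L$. The next lemma is classical
(see~\cite{NPW,RT}).

\begin{lemma}\label{lem:domain}
If $L$ is consistent, then $t\mapsto c(t)$ is an isomorphism from $(L,\sqsubseteq)$
onto $\cD(\cE_L)$, under which passing from $t$ to $ta$ adds an event labeled $a$.
Moreover, $\cE_L$ satisfies \textup{(L1)--(L3)}.
\end{lemma}

\begin{proof}
Two events that are not in conflict lie in a common heap $c(w)$, $w\in L$. This
gives (L1) and (L2). Each $c(t)$ is a configuration of size $|t|$ from which $t$
can be read. By (H2), the configurations contained in $c(t)$ are the sets $c(s)$
with $s\sqsubseteq t$. So $c$ is an order embedding, and it respects labels.

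We prove surjectivity by induction on the size of a configuration
$C\ne\varnothing$. Let $e=sa$ be maximal in $C$, and let $C-\{e\}=c(t)$. Since
$c(s)=\down e-\{e\}\subseteq c(t)$, we have $t=su$. The letters of $u$ label the
events of $c(t)-c(s)$. These events are concurrent with $e$, so their labels are
independent of $a$. Applying \eqref{diamond} once for each letter of $u$ gives
$ta=sau\in L$. The set $c(ta)$ contains $c(t)\cup\{e\}=C$ and has the same size, so
it equals $C$.

Finally, let $e,e'$ be in minimal conflict, with labels $a,a'$, and put
$C=(\down e\cup\down e')-\{e,e'\}$. Then $C$, $C\cup\{e\}$, $C\cup\{e'\}$ are
distinct configurations $c(t)$, $c(ta)$, $c(ta')$. Thus $a\neq a'$. If $a,a'$ were
independent, $taa'\in L$ would lie above both $e$ and $e'$. This proves (L3).
\end{proof}

\subsection{Net Systems and their Unfoldings}

A net system $N$ has finite sets $S$ of \emph{places} and $\Sigma$ of
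\emph{transitions}, sets $\pre a,\post a\subseteq S$ for each $a\in\Sigma$, and an
initial marking $m_0$. A \emph{marking} is a subset of $S$. Put
$S_a=\pre a\cup\post a$. The firing rule can be written symmetrically as
\[
m\xrightarrow{\ a\ }m'\quad\Longleftrightarrow\quad
m=r\cup\pre a\ \text{ and }\ m'=r\cup\post a\ \text{ for some } r\subseteq S-S_a .
\]
Distinct transitions $a,b$ are independent if $S_a\cap S_b=\varnothing$. Let
$\FT(N)$ be the set of traces of the sequences that can be fired from $m_0$. The
\emph{unfolding} of $N$ is $\cE_N=\cE_{\FT(N)}$.

\begin{theorem}[{\cite[Theorem~1]{Thi}}]\label{th:thi}
The trace-regular event structures are, up to isomorphism, the unfoldings of net
systems.
\end{theorem}

For a labeled event structure $\cE$, let $\MSO(\cE)$ be the MSO theory of
$(E,\le)$ with one unary predicate for each label. Following~\cite{TY}, $\cE$ is
\emph{grid-free} if it has no pairwise disjoint sets of events
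$X=\{x_0<x_1<\cdots\}$, $Y=\{y_0<y_1<\cdots\}$, $Z$ such that every $x_i$ is
concurrent with every $y_j$, and some injection $g:X\times Y\to Z$ satisfies
$x_k<g(x_i,y_j)\Leftrightarrow k\le i$ and $y_k<g(x_i,y_j)\Leftrightarrow k\le j$.
For a net system, both notions refer to its unfolding. The \emph{hairing} $\hE$
of~\cite{CC19} adds to $\cE$, for each configuration $C$, an event with a new label
$h$ that lies above the events of $C$ and is in conflict with all other events.

\section{Directed Special Cube Complexes}

\subsection{Trace Labelings}

Cube complexes are connected, and may have loops and multiple edges. Each edge has
two \emph{half-edges}. The \emph{link} of a vertex $v$ has a vertex for each
half-edge at $v$ and a simplex for each corner of a cube at $v$. A complex is
\emph{nonpositively curved} (NPC) if all links are flag simplicial complexes. It is
\emph{directed} if its edges are oriented so that opposite edges of each square
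point the same way.

A \emph{hyperplane} is a class of the equivalence relation on edges generated by
being opposite in a square. In a directed complex all hyperplanes are two-sided.
Consider two distinct half-edges at a vertex. Their hyperplanes \emph{cross} if the
half-edges span a corner of a square, and \emph{osculate} otherwise. A
self-osculation is \emph{direct} if the half-edges are both outgoing or both
incoming. A directed NPC complex is \emph{special}~\cite{HW} if no hyperplane
crosses itself or directly self-osculates, and no two hyperplanes both cross and
osculate. It is \emph{virtually special} if it has a finite special cover.

Label the edges of a directed complex by letters of $\Sigma$, giving opposite edges
of a square the same label. A half-edge labeled $a$ has \emph{signed label} $a^+$
if it is outgoing and $a^-$ if it is incoming. We have a \emph{trace labeling} if,
for any two distinct half-edges at a vertex,
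\begin{itemize}
\item[(T1)] their signed labels are different;
\item[(T2)] they span a corner of a square if and only if their labels are
independent.
\end{itemize}
This is the notion of~\cite{CC19}, phrased with half-edges so as to cover loops.
Versions of the following observation appear in~\cite{HW,Gen,CC19}.

\begin{lemma}\label{lem:special}
A finite directed NPC complex is special if and only if it has a trace labeling.
\end{lemma}

\begin{proof}
A trace labeling is constant on each hyperplane. By (T2), crossing hyperplanes have
independent labels and osculating ones have dependent labels. So no hyperplane
crosses itself, and no two both cross and osculate. Direct self-osculation is
excluded by (T1). Conversely, in a special complex, label each edge by its
hyperplane and let $I$ be the crossing relation. The first two conditions of
specialness give (T1) and the irreflexivity of $I$, and the third gives (T2).
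\end{proof}

\subsection{Principal Filters of the Universal Cover}

Orientations and labels lift from a complex $X$ to its universal cover $\tX$. The
\emph{principal filter} $\cF(\tv)$ of a vertex $\tv$ of $\tX$ consists of the
vertices reachable from $\tv$ by directed paths, ordered by reachability. For a
vertex $v$ of $X$, let $L(v)$ be the set of traces of the words read along directed
paths starting at $v$.

\begin{lemma}\label{lem:filter}
Let $X$ have a trace labeling, and let $\tv$ be a lift of $v$. Then $L(v)$ is
consistent, and $\cF(\tv)$ is isomorphic to $(L(v),\sqsubseteq)$, with the edges
labeled $a$ corresponding to the pairs $(t,ta)$.
\end{lemma}

\begin{proof}
The cover $\tX$ satisfies (T1) and (T2), and the same words can be read from $\tv$
as from $v$. By (T1), such a word $\sigma$ determines its path from $\tv$. Denote
the endpoint by $\tv\sigma$. By (T2), two consecutive edges with independent labels
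$a,b$ are sides of a square, whose other two sides read $ba$. Hence a word
equivalent to $\sigma$ can also be read from $\tv$, and has the same endpoint. In
particular $L(v)$ is prefix-closed. Applying (T2) to two outgoing edges gives
\eqref{diamond}.

Conversely, suppose that $\tv\sigma=\tv\tau$, and fix dependent letters $a,b$. To
any edge path of $\tX$ assign an element of the free group on $\{a,b\}$: read its
labels, inverting those of edges traversed backwards, and erase all letters other
than $a$ and $b$. The boundary of a square reads $xyx^{-1}y^{-1}$ with $x,y$
independent. At most one of $x,y$ lies in $\{a,b\}$, so this boundary has value
$1$. Since $\tX$ is simply connected, the value of a path depends only on its
endpoints. Positive words are reduced in a free group, so $\sigma$ and $\tau$ have
the same projection to $\{a,b\}^*$. By (H1), $\sigma\sim\tau$.

Thus $\sigma\mapsto\tv\sigma$ induces a bijection from $L(v)$ to $\cF(\tv)$, and an
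edge labeled $a$ leads from $\tv\sigma$ to $\tv\tau$ exactly when
$\sigma a\sim\tau$. These steps generate both orders.
\end{proof}

\section{From Net Systems to Special Cube Complexes and Back}

\subsection{The Results}

\begin{definition}
Let $N$ be a net system. For each set $A$ of pairwise independent transitions and
each $r\subseteq S-\bigcup_{a\in A}S_a$, take a copy $(A,r)$ of the cube $[0,1]^A$.
Identify its facet $x_a=0$ with $(A-\{a\},r\cup\pre a)$ and its facet $x_a=1$ with
$(A-\{a\},r\cup\post a)$. The vertices $(\varnothing,m)$ are the markings. The edge
$(\{a\},r)$ is labeled $a$ and directed from $r\cup\pre a$ to $r\cup\post a$. Let
$X_N$ be the component containing $m_0$.
\end{definition}

The 2-skeleton of $X_N$ is the complex of \cite[Definition~8.1]{CC19}. We include
the higher cubes from the start, as is usual for higher dimensional
automata~\cite{vG}. The first main theorem comprises
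\cite[Theorems~8.2 and~8.4]{CC19}.

\begin{theorem}\label{th:main}
For every net system $N$, the complex $X_N$ is a finite directed special NPC
complex, and its labeling is a trace labeling. For every lift $\widetilde m_0$ of
$m_0$, the labeled principal filter $\cF(\widetilde m_0)$ of $\tX_N$ is isomorphic
to $\cD(\cE_N)$. Thus the labeled event structure with domain
$\cF(\widetilde m_0)$ is $\cE_N$.
\end{theorem}

The converse is \cite[Proposition~8.5]{CC19} and goes back to~\cite{CC20}.

\begin{proposition}\label{prop:converse}
Every principal filter in the universal cover of a finite directed virtually
special complex is isomorphic to the domain of the unfolding of a net system.
\end{proposition}

\subsection{Proofs of Theorem~\ref{th:main} and Proposition~\ref{prop:converse}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearly $X_N$ is finite, and opposite edges of a square have the same direction and
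label. A marking $m$ carries a half-edge $a^+$ if and only if $m\cap S_a=\pre a$,
and a half-edge $a^-$ if and only if $m\cap S_a=\post a$. In each case the edge
must be $(\{a\},m-S_a)$, which proves (T1).

The half-edges at a corner of a cube have pairwise independent labels. Conversely,
take half-edges at $m$ with pairwise independent labels, forming a set $A$. They
span exactly one corner: the cube must be $(A,m-\bigcup_{a\in A}S_a)$, and the
signs select its corner. So the links are flag simplicial complexes and (T2) holds.
By Lemma~\ref{lem:special}, $X_N$ is special.

The directed paths from $m_0$ are the firing sequences, so $L(m_0)=\FT(N)$.
Lemmas~\ref{lem:filter} and~\ref{lem:domain} now give label-preserving isomorphisms
$\cF(\widetilde m_0)\cong\FT(N)\cong\cD(\cE_N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Passing to a finite cover does not change the universal cover, so by
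Lemma~\ref{lem:special} we may assume that the complex has a trace labeling. By
Lemmas~\ref{lem:filter} and~\ref{lem:domain}, $\cF(\tv)$ is the domain of
$\cE_{L(v)}$, which satisfies (L1)--(L3). Each labeled principal filter of this
domain is isomorphic to $L(w)$ for one of the finitely many vertices $w$ of the
complex. So $\cE_{L(v)}$ is trace-regular, and Theorem~\ref{th:thi} applies.
\end{proof}

\section{A Counterexample to Conjecture~\ref{conj}}

\subsection{The Result}

The second main theorem contains \cite[Theorem~10.1]{CC19}, with $X_{N_5}$ in the
role of the complex $Z$. The undecidability of $\MSO(\cE)$, for the event structure
without hairs, is an addition.

\begin{theorem}\label{th:cex}
There is a net system $N_5$ whose unfolding $\cE$ has the following properties.
\begin{enumerate}
\item $\cD(\cE)$ is a principal filter of the universal cover of the finite special
NPC square complex $X_{N_5}$. The hairing $\hE$ is also the unfolding of a net
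system, so $\cE$ and $\hE$ are trace-regular.
\item $\cE$ and $\hE$ are grid-free.
\item $G(\cE)$ and $G(\hE)$ have infinite treewidth.
\item $\MSO(\cE)$ and $\MSO(\hE)$ are undecidable.
\end{enumerate}
In particular, Conjecture~\ref{conj} is false.
\end{theorem}

\subsection{The Net System $N_5$}

Take a pentagon with vertices $i\in\mathbb Z_5$, called \emph{sites}, and sides
$\{i,i+1\}$. A state is an orientation of the five sides. A \emph{move at $i$} is
allowed when $i$ is not a sink, and it directs both sides at $i$ towards $i$.
Initially the orientation is cyclic, so there is no sink.

To express this as a net, give each side $f$ three places: a \emph{guard} $g_f$ and
the pairs $(f,j)$ with $j\in f$. An orientation is encoded by the marking
consisting of all guards and of the places $(f,\text{head of }f)$. For each site
$i$, with sides $f,f'$, and each $(j,j')\in f\times f'$ other than $(i,i)$, create
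a transition $a$ \emph{at site $i$} with
\[
\pre a=\{g_f,\ g_{f'},\ (f,j),\ (f',j')\},\qquad
\post a=\{g_f,\ g_{f'},\ (f,i),\ (f',i)\}.
\]
This net $N_5$ has 15 places and 15 transitions. We use only the following
immediate facts.
\begin{itemize}
\item[(N1)] Two transitions are independent if and only if their sites are distinct
and nonadjacent. (Otherwise they share a guard.)
\item[(N2)] In an orientation, no transition at site $i$ is enabled if $i$ is a
sink. Otherwise exactly one is enabled, and it performs the move at $i$.
\item[(N3)] After a move at $i$, the site $i$ is a sink and its two neighbors are
not.
\end{itemize}
By (N2), a firing sequence is determined by its sequence of sites. We write
$t\cdot i$ for the extension of $t\in\FT(N_5)$ by a move at $i$. By (N3), every
walk along the pentagon is the sequence of sites of a firing sequence. Using
Lemma~\ref{lem:domain}, we identify the vertices of $G(\cE)$ with the traces of
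$\FT(N_5)$. The edges then join $t$ to its \emph{children} $t\cdot i$.

\subsection{Proof of Theorem~\ref{th:cex}}

No three sites are pairwise nonadjacent, so $X_{N_5}$ is a square complex, and
Theorem~\ref{th:main} gives the first part of~(1). Now add a transition $h$ that
consumes the five guards and produces nothing. It depends on all transitions, is
enabled in every orientation, and ends the computation. The new firing traces are
therefore the traces $th$ with $t\in\FT(N_5)$, and they are prime and maximal. So
the enlarged net unfolds to $\hE$, which completes~(1).

A hair is concurrent with no event, so (2) follows from the next lemma.

\begin{lemma}\label{lem:gridfree}
There are no events $x<x'$ and $y<y'$ of $\cE$ such that both $x,x'$ are concurrent
with both $y,y'$.
\end{lemma}

\begin{proof}
An event concurrent with $x$ and $x'$ is concurrent with every event between them.
So we may assume that $x\lessdot x'$, and likewise that $y\lessdot y'$. By (L2) and
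(N1), the sites of $x$ and $x'$ are equal or adjacent. They are not equal, since
some linear extension of the heap $\down x'$ ends with $x,x'$, and a site cannot
move twice in a row. Hence they are the ends of a side. Similarly $y$ and $y'$ have
two distinct sites. By (L1) and (N1), neither of these lies on that side or is
adjacent to one of its ends. But a pentagon has only one such vertex.
\end{proof}

Call two vertices of $G(\cE)$ \emph{linked} if they have a common child, and let
$\approx$ be the equivalence relation that this generates. Both (3) and (4) rest on
the following fact.

\begin{lemma}\label{lem:levels}
We have $t\approx t'$ if and only if $|t|=|t'|$.
\end{lemma}

\begin{proof}
Linked traces have the same length. For the converse, first fix $t$. The
nonadjacency graph on the sites is a 5-cycle. The sinks after $t$ form a clique in
it, and deleting a clique from a 5-cycle leaves a connected graph. If $i,j$ are
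distinct nonadjacent sites that are not sinks, then $t\cdot i$ and $t\cdot j$ are
linked by \eqref{diamond}. Hence all children of $t$ are equivalent.

Linked traces share a child, so all their children are equivalent too. Therefore,
if all traces of length $n$ are equivalent, so are all traces of length $n+1$. The
case $n=0$ is trivial.
\end{proof}

Since $G(\cE)$ is a subgraph of $G(\hE)$, the next lemma proves (3).

\begin{lemma}\label{lem:tw}
The graph $G(\cE)$ has infinite treewidth.
\end{lemma}

\begin{proof}
Let $R_p$ be the ray formed by the traces with site sequence $(01)^pw$, where $w$
runs over the finite prefixes of $2323\cdots$. The rays are disjoint, since the
traces of $R_p$ contain exactly $p$ moves at site $0$. Let $A_k$ be the set of
traces of length $2k$ or $2k+1$. These sets are disjoint, each is connected by
Lemma~\ref{lem:levels}, and $A_k$ meets $R_p$ whenever $k\ge p$.

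Fix $n$. The \emph{crosses} $R_p\cup A_k$ with $0\le p<n\le k<2n$ are connected and
pairwise intersect. In a tree decomposition, the nodes whose bags meet a given
cross form a subtree. By the Helly property of subtrees, one bag meets all the
crosses. It must meet all $n$ rays $R_p$ or all $n$ sets $A_k$, so it has at least
$n$ elements.
\end{proof}

The following observation makes hairs unnecessary.

\begin{lemma}\label{lem:past}
Every configuration of $\cE$ is the strict past $\{z:z<x\}$ of some event $x$.
\end{lemma}

\begin{proof}
For the empty configuration take a minimal event. For $c(t)\ne\varnothing$, the
maximal events are pairwise concurrent, so their sites form a set $\{j\}$ or
$\{j,j+2\}$. Some word of $t$ ends with a move at $j$, so by (N3) a move at $j+1$
is allowed after $t$. This move depends on all maximal events of $c(t)$. Hence
$x=t\cdot(j+1)$ is prime and has strict past $c(t)$.
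\end{proof}

It remains to prove (4).

\begin{lemma}\label{lem:mso}
The theories $\MSO(\cE)$ and $\MSO(\hE)$ are undecidable.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the directed graph on $\FT(N_5)$ with an arc of color $i$ from $t$
to $t\cdot i$. In either event structure, the strict past of an event is a
configuration $c(t)$ of $\cE$, and we let the event represent the vertex $t$. By
Lemma~\ref{lem:past}, every vertex is represented. Two events represent the same
vertex when their strict pasts are equal. They represent the tail and head of an
arc of color $i$ when the second strict past is the first with one new event at
site $i$ added. Both conditions are first-order. So every MSO sentence about
$\Gamma$ translates effectively into one about $\cE$, or about $\hE$, with set
variables ranging over unions of classes of representatives.

We now define the grid $\mathbb N^2$ in $\Gamma$. Let $\alpha(t,t')$ mean
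$t'=t\cdot0\cdot1$, and let $\beta(t,t')$ mean $t'=t\cdot2\cdot3$. Reflexive
transitive closure is expressible in MSO, so $\alpha^*$, $\beta^*$, and $\approx$
are definable. So is the empty trace $\varepsilon$, the only vertex without
incoming arcs. Let $u_{p,q}$ be the trace of the walk $(01)^p(23)^q$. Counting
moves at each site shows that these traces are distinct. The set of all $u_{p,q}$
is defined by $\exists s\,(\alpha^*(\varepsilon,s)\wedge\beta^*(s,t))$. On this
set, $\beta$ is the step from $u_{p,q}$ to $u_{p,q+1}$. The step from $t=u_{p,q}$
to $t'=u_{p+1,q}$ is defined by
\[
\exists s,s',w\ \bigl(\alpha^*(\varepsilon,s)\wedge\alpha(s,s')\wedge\beta^*(s,t)
\wedge\beta^*(s',t')\wedge\beta(t,w)\wedge w\approx t'\bigr).
\]
Indeed, the first five conjuncts say that $t=u_{p,q}$, $t'=u_{p+1,q'}$, and
$w=u_{p,q+1}$ for some $p,q,q'$. By Lemma~\ref{lem:levels}, the last one then says
that $q'=q$.

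Given a finite set of Wang tiles, we can therefore write an MSO sentence, with one
set variable per tile, that holds in $\Gamma$ exactly when the tiles tile
$\mathbb N^2$. By compactness this is equivalent to tiling the plane, which is
undecidable~\cite{Berger}.
\end{proof}

This completes the proof of Theorem~\ref{th:cex}.

\begin{remark}\label{rem:coxeter}
The site sequences of $N_5$ are the words in which any two occurrences of $i$ are
separated by an occurrence of $i-1$ or $i+1$. By Tits' solution of the word problem
(see~\cite{Davis}), these are the reduced words of the Coxeter group
$\langle s_i\ (i\in\mathbb Z_5)\mid s_i^2=(s_is_{i+2})^2=1\rangle$, and $G(\cE)$ is
its Cayley graph. This is the graph of the tiling of the hyperbolic plane by
quadrilaterals, five at each vertex. So $G(\cE)$ is hyperbolic, like the examples
of~\cite{CC19}, although the proof above does not use this.
\end{remark}

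\section{Conclusion}

The passage from nets to special cube complexes reduces to a description of links
and the projection lemma. The failure of Conjecture~\ref{conj} reduces to
elementary properties of the pentagon. The general decidability criteria of
\cite[Section~9]{CC19} are not needed for either theorem, and we have not reproved
them.

At the end of \cite[Section~10]{CC19} it is asked whether hairing is necessary for
a counterexample. Theorem~\ref{th:cex} shows that it is not, since in $\cE_{N_5}$
ordinary events already represent all configurations. We leave open the problem of
characterizing the net systems with decidable MSO theory.

\end{document}
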